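\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The $\Theta^+$(1540) and the absence of borromean s-wave binding
of a pion, a kaon and a nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the proposal that the $\Theta^+$ is a borromean $\pi KN$ bound
state, which so far has been rejected only numerically and for particular
interactions. We prove a no-binding theorem in Poincar\'e invariant quantum
mechanics. The $I=1/2$ s-wave $\pi K$ and $\pi N$ forces are attractive
operators of arbitrary rank, form factor and cutoff, and all other pair
forces are repulsive or zero. We find that if the pairs are unbound and two
convergent integrals of their phase shifts lie below stated values, then
there is no state below the three-body threshold, for any spin, parity or
isospin. The two conditions follow from upper envelopes of the elastic data,
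provided the phase shifts do not exceed $180^\circ$ at higher energies. We
also prove that the original heptaquark Hamiltonian does not bind.
\end{abstract}

\par
In this paper we ask whether pair forces can bind a pion, a kaon and a
nucleon. The question arose with the $\Theta^+$(1540) \cite{LEPS}, which
many later experiments did not see \cite{Hicks} and for which new searches
are still being proposed \cite{Xu}. Bicudo and Marques \cite{BM} suggested
that the s-wave attraction of the $\pi$ to both the $K$ and the $N$ could
bind the three hadrons although no pair is bound. Their adiabatic estimate
fell short, and they left the question open. Llanes-Estrada, Oset and Mateu
\cite{LOM} found the chiral attraction too weak. The missing factor was
about six for a cutoff of 1 GeV, but only about two for 4 GeV. The most
complete study known to us is the Faddeev calculation of Khemchandani,
Mart\'{\i}nez Torres and Oset \cite{KMO}, who found no bound state with
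on-shell chiral amplitudes. Each of these works fixes the short distance
dynamics in one way. This matters, because three-body binding can be very
sensitive to the range of the forces \cite{Thomas}, although relativity
softens the effect \cite{CK}. Rigorous limits on borromean binding were
derived by Richard, Fleck and Goy \cite{RF} from Hall--Post inequalities.
They are nonrelativistic, and they require the ratio of each coupling to its
critical value, which low energy data do not fix.

\par
We start by defining the relativistic mass operator, stating the result and
comparing its conditions with the data. We then show that the phase shift of
an attractive force bounds that force as an operator. Next we reduce the
three-body problem to two inequalities on the Dalitz plot, and apply them to
the model of Ref.~\cite{BM}. Finally we prove them with relativistic
kinematics at all energies. The tools are standard: the Birman--Schwinger
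operator, Krein's formula and Schur's test. The idea of bounding each pair
force by a share of the kinetic energy is that of Ref.~\cite{RF}. What is
new, to our knowledge, is a criterion that uses the phase shifts and holds
uniformly in the cutoff. No numerical solution is used.

\par
We work in GeV, with the masses rounded to $m=0.14$ for the $\pi$,
$m_1=0.50$ for the $K$ and $m_2=0.94$ for the $N$. Their sum is
$\Sigma=1.58$. Pair 1 is $\pi K$, pair 2 is $\pi N$ and pair 3 is $KN$.
Pair $i$ has threshold $\sigma_i$, so $\sigma_1=0.64$ and $\sigma_2=1.08$.
Its free squared mass is $s_i=\sigma_i^2+x_i$, and its interacting squared
mass is $s_i+U_i$. The $U_i$ are bounded and self-adjoint, and they conserve
angular momentum, parity and isospin. The three-body mass operator is the
standard one \cite{BT},
\begin{equation}
{\cal M}=w+\sum_{i=1}^3\left[\sqrt{s_i+U_i+q_i^2}-\sqrt{s_i+q_i^2}\right],
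\label{M}
\end{equation}
where $w$ is the free three-body mass and $q_i$ is the momentum of pair $i$
in the three-body rest frame. For $i=1,2$, let $P_i$ project on the $I=1/2$
s-wave of pair $i$, let $\delta_i$ be the phase shift in that wave, and put
\begin{equation}
L_i(b)=\frac{b}{\pi}\int_0^\infty\frac{\delta_i(x)\,dx}{x(x+b)} .
\label{L}
\end{equation}
Thus $e^{-L_i(b)}$ is the Omn\`es function \cite{Omnes}, normalized at
threshold and taken at $x=-b$. Our result is the following.

\medskip\noindent
{\it Suppose that in the $I=1/2$ s-waves $U_1$ and $U_2$ are non-positive
trace class operators which do not bind their pairs. Suppose that $U_3$, and
$U_1,U_2$ in all other channels, are non-negative. If
\begin{equation}
L_1(0.6)\le\ln\tfrac52 ,\qquad L_2(0.4)\le\ln\tfrac53 ,
\label{hyp}
\end{equation}
then ${\cal M}\ge\Sigma$. In particular there is no $\pi KN$ state below
threshold, for any $I$ and $J^P$.}
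\medskip

\noindent
The signs are those of Ref.~\cite{BM}: attraction in the two $I=1/2$
s-waves, and repulsion in the $I=3/2$ and $KN$ s-waves. Attractive separable
potentials of any finite rank, with any square integrable form factors, are
of trace class. No bound on the trace is needed.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
channel & low energy & intermediate & high energy\\ \hline
$\pi K_{I=1/2}$ & $\frac34(\sqrt x+x)$ for $x\le1$ &
$\pi/2$ up to $x=1.25$ & $\pi$\\
$\pi N_{I=1/2}$ & $0.43\sqrt x$ for $x\le0.9$ &
$\pi/3$ up to $x=1.05$ & $\pi$\\ \hline
\end{tabular}
\caption{Upper envelopes for the phase shifts, in radians, with $x$ in
GeV$^2$. The last column starts at $\sqrt s\simeq1.29$ GeV for $\pi K$ and
at the $\eta N$ threshold for $\pi N$.}
\label{env}
\end{table}

\par
Conditions (\ref{hyp}) hold for all phase shifts below the envelopes of
Table~\ref{env}. Indeed, direct integration gives
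\begin{align*}
L_1(0.6)&\le\tfrac{1.5\sqrt{0.6}}{\pi}\arctan\tfrac1{\sqrt{0.6}}
+\tfrac{0.45}{\pi}\ln\tfrac83+\tfrac12\ln1.6+\tfrac12\ln1.48
<0.909<\ln\tfrac52 ,\\
L_2(0.4)&\le\tfrac{0.86\sqrt{0.4}}{\pi}\arctan\tfrac32
+\tfrac13\ln\tfrac{13}9+\tfrac23\ln\tfrac{29}{21}
<0.508<\ln\tfrac53 .
\end{align*}
The envelopes were chosen to lie above the data. The scattering lengths
$0.22/m_\pi$ \cite{PR} and $0.170/m_\pi$ \cite{HRKM} give
$\delta_1\simeq0.65\sqrt x$ and $\delta_2\simeq0.41\sqrt x$ at threshold.
At $\sqrt s=0.7$, 0.8, 0.9, 1.0 and 1.28 GeV, the $\pi K$ parametrization
of Ref.~\cite{PR} gives about $14^\circ$, $29^\circ$, $41^\circ$,
$50^\circ$ and $78^\circ$. The envelope there is $16^\circ$, $31^\circ$,
$45^\circ$, $59^\circ$ and $90^\circ$. The $\pi N$ $S_{11}$ phase shift of
the standard analyses \cite{SAID} is roughly $13^\circ$ at 1.3 GeV,
$20^\circ$ at 1.43 GeV and $40^\circ$ at the $\eta N$ cusp, against
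$18^\circ$, $23^\circ$ and $60^\circ$. These approximate values serve only
as a comparison and do not enter the proof. The bound $\delta_i\le\pi$ at
high energy is automatic for potentials of rank one, and is otherwise an
assumption.

\par
Let us first treat one attractive two-body channel, dropping the index $i$.
Write $U=-B^\dagger B$ and $K(\epsilon)=B(x+\epsilon)^{-1}B^\dagger$ for
$\epsilon>0$. Absence of binding means $B^\dagger B\le x$. Since
$K(\epsilon)$ is compact, this gives $\|K(\epsilon)\|<1$. Krein's formula
\cite{BY} for a trace class perturbation states that
\begin{equation}
\det[1-K(\epsilon)]=
\exp\left[-\frac1\pi\int_0^\infty\frac{\delta(x)\,dx}{x+\epsilon}\right].
\label{Krein}
\end{equation}
Here $-\delta/\pi$ is the spectral shift function, which fixes the branch of
the phase of $S=e^{2i\delta}$. One has $\delta\ge0$ when $U\le0$, and
$\delta\le\pi$ when $U$ has rank one.

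Suppose that $L(b)\le\ln A$ with $A>1$, and take $\epsilon<b$. Since
$K(b)\le K(\epsilon)$,
\[
C=[1-K(\epsilon)]^{-1/2}\,[1-K(b)]\,[1-K(\epsilon)]^{-1/2}\ge1 .
\]
All eigenvalues of $C$ are at least 1, so none exceeds $\det C$. By
eq.~(\ref{Krein}), $\det C\le e^{L(b)}\le A$. Hence $C\le A$, which can be
written
\[
BF_\epsilon^{-1}B^\dagger\le1,\qquad
F_\epsilon^{-1}=\frac1{A-1}\left[\frac A{x+\epsilon}-\frac1{x+b}\right]>0 .
\]
This is equivalent to $B^\dagger B\le F_\epsilon$. Letting $\epsilon\to0$ we
obtain
\begin{equation}
x+U\ \ge\ y(x)=\frac{b\,x}{(A-1)x+Ab} .
\label{two}
\end{equation}
With the values in (\ref{hyp}),
\begin{equation}
y_1(x)=\frac{0.4\,x}{1+x},\qquad y_2(x)=\frac{0.6\,x}{1+x} .
\label{y}
\end{equation}
Only a ratio of determinants was used. The determinant (\ref{Krein}) itself
may tend to zero as the cutoff grows, so the couplings may be arbitrarily
close to their critical values.

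\par
We now turn to the three-body system. From here on $(i,j)$ is $(1,2)$ or
$(2,1)$, so that particle $j$ is the spectator of pair $i$. The square root
is operator monotone. We may therefore drop the repulsive terms of
eq.~(\ref{M}) and insert eq.~(\ref{two}), which gives
\begin{equation}
{\cal M}-\Sigma\ge T-W_1P_1-W_2P_2 ,\qquad
W_i=E_i-\sqrt{E_i^2-x_i+y_i(x_i)} .
\label{low}
\end{equation}
Here $T=w-\Sigma$, $E_i=(s_i+q_i^2)^{1/2}$ and $0\le W_i<T$. The functions
$T$ and $W_i$ commute with $P_i$.

Let $\langle\cdot\rangle_i$ be the average over the direction of the pion in
the rest frame of pair $i$, at fixed $x_i$ and $\vec q_i$. The phase space
measure is uniform in this direction. The projector $P_i$ consists of this
average, an isospin projection and unitary Wigner rotations. Hence
$|P_i\Psi|\le\langle|\Psi|\rangle_i$, where $|\cdot|$ is the norm in spin
and isospin. For any positive function $f$, the Cauchy--Schwarz inequality
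gives $|P_i\Psi|^2\le\langle f\rangle_i\langle|\Psi|^2/f\rangle_i$, and so
\[
(\Psi,W_iP_i\Psi)\le\int\frac{W_i\langle f\rangle_i}{f}\,|\Psi|^2 .
\]
Take $f=f_1+f_2$, where $f_i$ depends only on $x_i$ and $T$. If
$W_i\langle f\rangle_i\le Tf_i$ for both pairs, the two terms add up to at
most $(\Psi,T\Psi)$. Thus ${\cal M}\ge\Sigma$, for all quantum numbers at
once, if at every $T>0$
\begin{equation}
a_1\langle f_2\rangle_1\le f_1,\qquad a_2\langle f_1\rangle_2\le f_2,
\qquad\mbox{where}\quad a_i=\frac{W_i}{T-W_i} .
\label{test}
\end{equation}

\par
The averages are taken along chords of the Dalitz plot. At fixed $T$ the
largest value of $x_i$ is $X_i=T(T+2\sigma_i)$. We put $u_i=x_i/X_i$ and
$v_i=1-u_i$. At fixed $u_i$, the variable $u_j$ is linear in the cosine of
the pion angle. It is therefore uniformly distributed on a subinterval of
$[0,1]$, with centre $c_i=\langle u_j\rangle_i$. Widening an interval about
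its centre cannot lower the mean of a convex function. Hence, for convex
$f\ge0$,
\begin{equation}
\langle f(u_j)\rangle_i\le G_f(c_i),\qquad
G_f(c)=\begin{cases}
\dfrac1{2c}\displaystyle\int_0^{2c}f\,du , & c\le\frac12,\\[3mm]
\dfrac1{2(1-c)}\displaystyle\int_{2c-1}^1f\,du , & c\ge\frac12 .
\end{cases}
\label{G}
\end{equation}
The function $G_f$ is convex on $[0,\frac12]$.

To find $c_i$ we average the product of the four-momenta of the pion and the
spectator in the pair frame. With $\Delta_i=m_i^2-m^2$,
\begin{equation}
X_jc_i=\frac{(s_i-\Delta_i)(w^2-m_j^2-s_i)}{2s_i}-2mm_j .
\label{c}
\end{equation}
This is concave in $s_i$, so it lies below its tangent at $u_i=1$. With
$M_i=T+\sigma_i$,
\begin{equation}
c_i\le p_i+\kappa_iv_i,\qquad
p_i=\frac{m_j(T+2m_i)}{M_i(T+2\sigma_j)},\qquad
\kappa_i=\frac{X_i}{2X_j}\left[1-\frac{\Delta_i(M_i+2m_j)}{M_i^3}\right].
\label{tan}
\end{equation}
Explicitly,
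\begin{equation}
\frac{0.94}{p_1}=T+1.8-\frac{0.4176}{T+1},\qquad
\frac1{2p_2}=T+0.48+\frac{0.48}{T+1.88} .
\label{p}
\end{equation}
Both $p_i$ decrease with $T$ and are below 0.68. At $T=0.7$ we have
$0.366<p_2<0.367$.

\par
This already settles the nonrelativistic Hamiltonian of Ref.~\cite{BM},
without the adiabatic approximation. Its attractive potentials have rank
one. In the notation of that paper, their strengths relative to the
two-body critical values are $g=4\mu|v|\beta/\alpha^3$, which gives
$g_1\simeq0.67$ and $g_2\simeq0.62$. Each potential is bounded below by
$-g_i$ times the kinetic energy of its pair. Thus eq.~(\ref{low}) holds with
$W_i=0.68\,Tu_i$. With nonrelativistic kinematics $c_i=pu_i+(1-p)v_i$, where
$p=m_1m_2/(\sigma_1\sigma_2)\simeq0.68$, so $c_i<0.69$. We take $f_i=a_i$,
which is convex and increasing. Then
\[
\langle a_j\rangle_i\le G_{a_j}(0.69)
=\frac{\ln(0.7416/0.32)}{0.4216}-1<0.994 .
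\]
Conditions (\ref{test}) hold, so this model has no bound state, even if the
$KN$ repulsion is switched off.

\par
For the relativistic problem we need four kinematical bounds,
\begin{equation}
\begin{gathered}
c_i\le0.7,\qquad c_2\le0.51\ \mbox{ for }T\ge0.7,\\
\kappa_1\le\bar\kappa_1=0.5-0.45p_1,\qquad
\kappa_2\le\bar\kappa_2=\min(0.57,\ 0.8-p_2).
\end{gathered}
\label{kin}
\end{equation}
For the first two we maximize eq.~(\ref{c}) over $s_i$ and use the identity
$(wm_i-mm_j)^2-\Delta_i(w^2-m_j^2)=(wm-m_1m_2)^2$. This gives
\[
c_i-\frac12\le\frac{wm_i-mm_j-\sqrt{\Delta_i(w^2-m_j^2)}}{X_j}
\le\frac{(0.14T-0.2488)^2}{X_j(wm_i-mm_j)} .
\]
The last fraction decreases on $0.16\le T\le1$. It is below 0.19 at
$T=0.16$, and for $i=2$ it is below 0.008 at $T=0.7$. For $T\ge1$ its
numerator is at most $0.0196X_j$, so it is below 0.017 for $i=1$ and below
0.009 for $i=2$. For $T\le0.16$ both $\kappa_i$ are negative, and
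$c_i\le p_i$.

The third bound follows from
\[
(T+2.16)(1-2\kappa_1-0.9p_1)\ge0.034-\frac{0.075}{M_1}+\frac{0.58}{M_1^2}>0 .
\]
For the fourth, put $z=1/M_2$ and $R=1.79712z^3+0.93312z^4$. Its two parts
are equivalent to
\[
0.852z-0.864z^2-R\le0.14,\qquad 1.76z-0.064z^2-R\le0.6 .
\]
The left sides are concave. They lie below their tangents at $z=0.26$ and
$z=0.49$ respectively. These tangents have negative slopes, and their values
at $z=0$ are below 0.135 and 0.5997.

\par
We next bound the $\pi K$ attraction, dropping the index on $u$, $v$, $p$
and $X$. Let $\omega_2$ be the nucleon energy. At fixed $T$, both $\omega_2$
and $E_1$ are linear in $u$, and
\[
W_1=E_1-\sqrt{\omega_2^2-\rho^2},\qquad
\rho^2=m_2^2-\sigma_1^2-y_1=0.074+\frac{0.4}{1+Xu} .
\]
Since $\rho^2$ is log-convex, $\rho$ is convex. The function
$(\omega^2-\rho^2)^{1/2}$ is jointly concave and decreases with $\rho$.
Hence $W_1$ is convex in $u$. It vanishes at $u=0$, and therefore
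\begin{equation}
W_1\le u(T-d_1),\qquad\mbox{where}\quad
d_i=\sqrt{\sigma_i^2+y_i(X_i)}-\sigma_i .
\label{W1}
\end{equation}
We have $d_1\ge X/(3.9X+3.25)$, because after squaring this reduces to
$0.092X^2-0.012X+0.065\ge0$. It follows that
\begin{equation}
\frac{d_1}{T-d_1}\ge\frac{T+1.28}{3.9T^2+3.992T+1.97}
\ge\eta_1\equiv p\,(0.2+1.1p).
\label{eta1}
\end{equation}
To check the last step, write $p=0.94(T+1)/(T^2+2.8T+1.3824)$ and clear the
denominators. The difference of the two sides becomes at least
\[
T^2(0.266T^3-0.448T^2+2.29)+1.52T+0.019 ,
\]
and the cubic in brackets exceeds 2 for $T\ge0$. Eqs.~(\ref{tan}),
(\ref{kin}), (\ref{W1}) and (\ref{eta1}) now give
\begin{equation}
a_1c_1\le\chi(u)\equiv u\,\frac{p+\bar\kappa_1v}{\eta_1+v}
=u\left[\bar\kappa_1+\frac{p\,r}{\eta_1+v}\right],
\label{chi}
\end{equation}
where $r=0.9-0.46p+0.495p^2>0$. Both $\chi$ and $\chi/u$ are convex and
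increasing.

We bound $G_\chi$ independently of $T$. The inequality $\chi/u\le k$ is
quadratic in $p$. By its discriminant, it holds for all $p$ if
\[
(1-0.45v-0.2k)^2\le4.4\,k\,(k-0.5)\,v .
\]
This is satisfied by $k=0.58$, 0.75 and 0.96 at $u=0$, $\frac12$ and
$\frac34$. Interpolating $\chi/u$ linearly between these points and
integrating, we find
\begin{equation}
G_\chi(\tfrac14)\le0.17334,\qquad G_\chi(\tfrac38)\le0.29514 .
\label{G1}
\end{equation}
For the full interval we use
\[
\int_0^1\frac{u\,du}{\eta+v}=(1+\eta)\ln(1+1/\eta)-1\le\frac{0.525}{\sqrt\eta} .
\]
With $\xi=\eta^{-1/2}$, this says that
$(1+0.525\xi)\xi^2/(1+\xi^2)-\ln(1+\xi^2)\ge0$. That function vanishes at
$\xi=0$, and its derivative has the sign of $1.575-2\xi+0.525\xi^2$. Its only
interior minimum is at $\xi=2.697\ldots$, where it exceeds 0.01.

Moreover $p/\sqrt{\eta_1}$ is concave in $p$, and its tangent at $p=\frac14$
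shows that it is at most $0.575+0.61p$. Therefore
\begin{align}
G_\chi(\tfrac12)&\le\tfrac12\bar\kappa_1+0.525\,r\,(0.575+0.61p)\nonumber\\
&\le0.5217-0.0756p+0.0022p^2+0.1586p^3\le0.522 ,
\label{G2}
\end{align}
where the convex cubic only needs to be checked at $p=0$ and $p=0.68$.

\par
We can now choose the two test functions,
\begin{equation}
f_1=\lambda\,\chi(u_1),\qquad f_2=u_2\,\phi(u_2),\qquad
\phi(u)=1+5\max(u-0.9,\,0),
\label{f}
\end{equation}
with $\lambda=1.0576$. The function $f_2-u_2$ is convex, vanishes at zero
and has integral $29/1200$. Since $c_1\le0.7$, eq.~(\ref{G}) gives
\[
\langle f_2\rangle_1\le c_1+\frac{29}{1200}\,\frac{c_1}{0.42}\le\lambda c_1 .
\]
Together with eq.~(\ref{chi}), this proves the first condition in
(\ref{test}).

For the second condition, eqs.~(\ref{G1}) and (\ref{G2}) give
$\langle f_1\rangle_2\le\lambda G_\chi(c_2)\le\max_n\Lambda_n(c_2)$, where
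\begin{equation}
\Lambda_1=0.734c,\qquad\Lambda_2=1.03c-0.074,\qquad\Lambda_3=1.92c-0.407 .
\label{Lam}
\end{equation}
For $c\le\frac12$ this follows from convexity between the points $0$,
$\frac14$, $\frac38$ and $\frac12$. For $\frac12\le c\le0.7$ it follows from
\begin{equation}
\lambda G_\chi(c)\le\frac{0.553}{2(1-c)}\le\Lambda_3(c).
\label{big}
\end{equation}

\par
We also need a bound on the $\pi N$ attraction. From here on $u$, $v$, $p$
and $X$ refer to pair 2. We show that
\begin{equation}
a_2\le\frac{u}{\eta_2+\nu v},\qquad \eta_2=\frac{p}{2.025-2.25p},\qquad
\nu=\begin{cases}1,&T\le0.7,\\ \frac23+0.8p,&T>0.7 .\end{cases}
\label{a2}
\end{equation}
First, $d_2\ge X/(4.05X+3.65)$, which reduces to
$0.0935X^2+0.107X+0.1095\ge0$. By eq.~(\ref{p}), the inequality
$d_2/(T-d_2)\ge\eta_2$ then follows from
\[
\frac{3.65}{T+2.16}-\frac{1.944}{T+1.88}\le0.694 .
\]
The left side decreases with $T$ and is below 0.66 at $T=0$. This proves
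eq.~(\ref{a2}) at $u=1$.

For general $u$ we define
\[
J=1+\eta_2,\quad \mu=1-\nu,\quad \Gamma=\frac TJ,\quad d=T-\Gamma,\quad
\gamma=\frac{\mu\Gamma}J,\quad \tau=\frac X{2w},\quad \theta=\frac X{1+X} .
\]
Note that $0\le\mu\le\frac13$. Eq.~(\ref{a2}) says that
$W_2\le uT/(J-\mu v)$, so it is enough to show that
$W_2\le\ell=u(\Gamma+\gamma v)$. By eq.~(\ref{low}), this holds if
$x_2-y_2\le2E_2\ell-\ell^2$, where $E_2=M_2-\tau v$. The function $y_2/u$ is
convex. Its tangent at $u=1$, together with the case $u=1$ just proved,
gives
\[
(x_2-y_2)/u\le2M_2\Gamma-\Gamma^2-0.6\,\theta^2v .
\]
On the other hand,
\begin{align*}
(2E_2\ell-\ell^2)/u={}&2M_2\Gamma-\Gamma^2
+v\,[2(\sigma_2+d)\gamma-\Gamma(2\tau-\Gamma)]\\
&+v^2\gamma\,(2\Gamma-2\tau-\gamma)+v^3\gamma^2 .
\end{align*}
Since $2\tau=T+0.58T/w$, it suffices that
\begin{equation}
\gamma\,(2\Gamma-2\tau-\gamma)\ge0,\qquad
\frac{2(\sigma_2+d)\mu}J+\frac{0.6\,\theta^2J}T\ge d+\frac{0.58\,T}w .
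\label{need}
\end{equation}

For $T\le0.7$ we have $\mu=\gamma=0$. The ratio $\theta/T$ decreases with
$T$ and exceeds 0.95 at $T=0.7$. After division by $T$, the second condition
therefore follows from $0.54J+1/J\ge2\sqrt{0.54}>1+0.58/1.58$.

For $T>0.7$ we have $p<0.367$ and $X>2$. The definitions and eq.~(\ref{p})
give
\[
\frac1J\ge1-0.64p,\qquad J\ge1+0.49p,\qquad d<0.247,\qquad
w\le\frac1{2p}+1.1 .
\]
They also give $0.6\,\theta^2\ge Tp$, because
$0.6/(Tp)\ge1.2+2.22/X\ge(1+1/X)^2$. The first condition in (\ref{need})
holds since $(2-\mu/J)/J>1.27>1+0.58/w$. In the second, the worst case is
$d=0.247$, and $0.58T/w=0.58-0.9164/w$. The left side minus the right side
is then at least
\[
0.057-1.69p+1.84p^2+\frac{1.83p}{1+2.2p}
=\frac{0.057+p\,(0.2654-1.878p+4.048p^2)}{1+2.2p} .
\]
This is positive, because the quadratic in brackets has no real root. Thus
eq.~(\ref{a2}) is proved.

\par
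Finally we put these bounds together. The second condition in (\ref{test})
follows if
\begin{equation}
\lambda G_\chi(c_2)\le\phi\,N(v),\qquad N(v)=\eta_2+\nu v .
\label{last}
\end{equation}
Since $c_2\le p+\bar\kappa_2v$, we compare each
$\Lambda_n(p+\bar\kappa_2v)$ with $\phi N$. On $0\le v\le0.1$ the product
$\phi N=(1.5-5v)N$ is concave, so only the two ends need checking. For $v=0$
and $n=1$ it is enough that $\eta_2\ge p/2.025$. Each remaining case follows
from an inequality $\eta_2\ge\alpha p-\beta$, listed in Table~\ref{check}.
All of these hold, because
\[
\eta_2-\alpha p=\frac{0.4}{0.9-p}+\alpha(0.9-p)-\frac49-0.9\alpha
\ge-\left(\sqrt{0.9\alpha}-\tfrac23\right)^2 .
\]

\begin{table}[t]
\centering
\begin{tabular}{ccl|ccc}
$v$ & $n$ & bounds used & $\alpha$ & $\beta$ &
$(\sqrt{0.9\alpha}-\frac23)^2$\\ \hline
0   & 2 & & 0.687 & 0.049 & $<0.015$\\
0   & 3 & & 1.280 & 0.271 & $<0.166$\\
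0.1 & 1 & $\bar\kappa_2\le0.57,\ \nu\ge\frac23+0.4p$ & 0.694 & 0.024 & $<0.016$\\
0.1 & 2 & $\bar\kappa_2\le0.57,\ \nu\ge\frac23+0.4p$ & 0.990 & 0.081 & $<0.077$\\
0.1 & 3 & $\bar\kappa_2\le0.8-p,\ \nu=1$ & 1.728 & 0.353 & $<0.337$\\
0.1 & 3 & $\bar\kappa_2\le0.8-p,\ \nu=\frac23+0.8p$ & 1.648 & 0.320 & $<0.304$\\
\hline
\end{tabular}
\caption{The end point checks for eq.~(\ref{last}). In each row the last
entry is smaller than $\beta$.}
\label{check}
\end{table}

For $v\ge0.1$ we have $\phi=1$. The lines $\Lambda_1$ and $\Lambda_2$ grow
with $v$ more slowly than $N$, since $1.03\times0.57<\frac23$. For $T\le0.7$
the same is true of $\Lambda_3$, since then $\bar\kappa_2\le0.434$ and
$\nu=1$.

Only $\Lambda_3$ with $T>0.7$ is left. Let
$v_*=(\frac12-p)/\bar\kappa_2$, which lies between 0.1 and 1. At this point
$\Lambda_3=0.553$, while
\[
N(v_*)=\eta_2+\left(\tfrac23+0.8p\right)\frac{0.5-p}{\min(0.57,\ 0.8-p)} .
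\]
On $0\le p\le0.23$ this is concave, because $\eta_2''<2.7$ and the second
term has second derivative $-1.6/0.57$. Its end values exceed 0.584 and
0.555. On $0.23\le p\le0.367$ the second term is again concave, and
$\eta_2\ge0.1525+0.89(p-0.23)$. The resulting concave lower bound has end
values above 0.555 and 0.569. Hence $N(v_*)>0.553$, and by linearity
eq.~(\ref{last}) holds up to $v=v_*$.

Now let $v>v_*$. If $c_2\le\frac12$, then $\lambda G_\chi(c_2)\le0.553<N(v)$.
Otherwise $\frac12<c_2\le0.51$. Then eq.~(\ref{big}) and
$\nu/\bar\kappa_2>1.16$ give
\[
\lambda G_\chi(c_2)\le0.553+1.13\,(c_2-\tfrac12)
\le N(v_*)+\nu\,(v-v_*)=N(v) .
\]
Both conditions (\ref{test}) therefore hold at every $T$, which completes
the proof that ${\cal M}\ge\Sigma$.

\par
We conclude that attractive $I=1/2$ s-wave forces obeying (\ref{hyp}) cannot
bind a pion, a kaon and a nucleon. A $\Theta^+$ at 1540 MeV would need more
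than 30 MeV of binding, and these forces give none, even without the $KN$
repulsion. This agrees with the numerical findings of Refs.~\cite{LOM,KMO}.
It shows in addition that, within the class studied here, no choice of form
factor, rank or cutoff can change the answer. Some restriction on the forces
is unavoidable, since a change of the off-shell interaction is equivalent to
adding a three-body force \cite{PG}. Ours is that each channel has a
definite sign. The theorem does not cover attractive p-waves, energy
dependent kernels, explicit inelastic channels, pion absorption or
attractive three-body forces. It says nothing about resonances above
threshold, such as the broad bump found in Ref.~\cite{KMO}, or about compact
pentaquarks.

\end{document}
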